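\documentclass[11pt, leqno]{article}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\lam}{\lambda}
\newcommand{\IR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\WW}{\mathbf{W}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fp}{\hspace{1mm}\rule{2mm}{2mm}\par\medskip}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1.}\ }
\newenvironment{result}[1]{\head{#1}\itshape}{\par\medskip}

\begin{document}

\centerline{\bf\Large Sharp Positivity, Floquet Multipliers,}

\centerline{\bf\Large and Compound Delay-Differential Equations}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the $m$-fold exterior product of the equation
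$$
\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1),\qquad (-1)^m\beta(t)\ge 0.
$$
Mallet-Paret and Nussbaum showed that it is a positive process. When $|\beta|$ is bounded above and away from zero, they proved $u_0$-positivity after time $2m-1$ for $m=2,3$, and conjectured it for $m\ge 4$. We prove the conjecture with the shorter time $m+1$. From time $2m-1$ on we obtain more: the process lies between two multiples of one explicit operator of rank one. Both times are optimal. For periodic coefficients, we show that the Floquet multipliers are complete with respect to the lap number as soon as $\beta(t)\ne 0$ almost everywhere. If the period $\gamma$ is irrational, the multipliers satisfy $(\pi k)^\gamma|\lam_k|\to\exp\int_0^\gamma\log|\beta(t)|\,dt$.
\\
\end{abstract}

\section{Introduction}

This paper gives sharp upper and lower bounds for the exterior products of the solution operator $U(t,\tau)$ of the equation
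\begin{equation}\label{dde}
\dot x(t)=-\alpha(t)x(t)-\beta(t)x(t-1),
\end{equation}
in which $\alpha,\beta:\IR\to\IR$ are always locally integrable and $\beta$ has one sign. Such equations are obtained by linearizing a scalar equation with monotone delayed feedback along a solution. The exterior product $\WW(t,\tau)=U(t,\tau)^{\wedge m}$ describes the evolution of the determinant $\det(x^i(t+\theta_j))$ of $m$ solutions, viewed as a function on the simplex $-1\le\theta_1\le\cdots\le\theta_m\le 0$.

The Positivity Theorem of J.~Mallet-Paret and R.D.~Nussbaum~\cite[Theorem~4.1]{mpn} states that if $(-1)^m\beta(t)\ge 0$, then $\WW(t,\tau)$ preserves the cone $K_m$ of antisymmetric functions which are nonnegative on this simplex. For $m\ge 2$ the cone has no interior, and the natural substitute for strong positivity is the $u_0$-positivity of M.A.~Krasnosel'ski\u\i~\cite{kras}. It requires that after some time $\eta_0$, every nonzero element of the cone be carried between two positive multiples of a fixed element $u_0$. The candidate for $u_0$ proposed in~\cite{mpn} is
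\begin{equation}\label{um}
u_m(\theta)=\prod_{1\le i<j\le m}(\theta_j-\theta_i)\prod_{1\le i<j\le m-1}(1+\theta_i-\theta_j).
\end{equation}
Assuming bounds
\begin{equation}\label{usc}
0<\beta_1\le(-1)^m\beta(t)\le\beta_2
\end{equation}
on compact intervals, that paper proves the required upper estimate for all $m$, and the lower estimate for $m=2$ and $m=3$, with $\eta_0=3$ and $\eta_0=5$. Its Conjectures~A and~B assert $u_m$-positivity for all $m\ge 4$, with $\eta_0=2m-1$.

Compound delay equations have since been studied in Hilbert spaces by M.~Anikushin~\cite{an} and by Anikushin and A.~Romanov~\cite{ar}, with frequency-domain methods in place of positivity. The related theory of lap numbers, developed for cyclic systems by Mallet-Paret and G.R.~Sell~\cite{mps}, has been extended to variable delays by I.~Bal\'azs and \'A.~Garab~\cite{bg}. We know of no progress on the two conjectures.

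Our main result is Theorem~3.1. It provides an explicit strictly positive linear functional $\ell_m$ such that, under~\eqref{usc},
$$
\begin{array}{ll}
\WW(\tau+\eta,\tau)\vph\ge C_1\ell_m(\vph)u_m&\quad\hbox{if }\eta\ge m+1,\\[4pt]
\WW(\tau+\eta,\tau)\vph\le C_2\ell_m(\vph)u_m&\quad\hbox{if }\eta\ge 2m-1,
\end{array}
$$
for all $m\ge 2$, with constants which do not depend on $\vph\in K_m$. The first estimate proves both conjectures, with $m+1$ in place of $2m-1$. This improves the known time already for $m=3$. The two estimates together show that the image of the cone has finite projective diameter. Theorem~3.2 shows that neither time can be lowered, for any equation of this class and any choice of $u_0$.

If we assume only that $(-1)^m\beta(t)>0$ almost everywhere, the process is still strictly positive after time $m+1$. We apply this to coefficients of period $\gamma$, with Floquet multipliers ordered so that $|\lam_1|\ge|\lam_2|\ge\cdots$. It was shown in~\cite{mps} that each lap number is carried by at most two multipliers. That each positive lap number of the appropriate parity is carried by exactly two was shown in~\cite[Theorem~5.1]{mpn}, provided $|\beta|$ is bounded away from zero. Theorem~4.1 removes this proviso. It also shows that the determinant of the first $m$ Floquet solutions never vanishes at distinct points of a delay interval. The proof follows the method of F.R.~Gantmacher and M.G.~Kre\u\i n~\cite{gk} for oscillation kernels.

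Our last topic is the size of the multipliers. For rational $\gamma$ they are determined by a boundary value problem for ordinary differential equations (see~\cite{hale} and~\cite{mf}), but this reduction is not available for irrational $\gamma$. The lower bound for $|\lam_k|$ in~\cite[Corollary~5.4]{mpn} is of order $(k!)^{-\gamma}$, up to exponential factors. In Theorem~6.1 we prove that for every irrational $\gamma$
$$
\lim_{k\to\infty}(\pi k)^\gamma|\lam_k|=\exp\bigg(\int_0^\gamma\log|\beta(t)|\,dt\bigg),
$$
assuming only that $\beta$ does not change sign.

All of these results rest on a formula which expresses $\WW(t,\tau)$ as an integral over increasing sequences of times that interlace with their own unit translates. For $t-\tau\le 1$ it is equivalent to~\cite[Proposition~4.2]{mpn}. Expansions of determinants over noncrossing configurations go back to S.~Karlin and J.~McGregor~\cite{km}, and similar interlacing configurations occur in the bead model~\cite{bout} and in particle systems on the circle~\cite{mow}. The formula turns the conjectures into a question about volumes of convex polytopes. The main step is to choose the number of terms in the sequence so that the constraints coming from its two ends do not interfere with each other.

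The paper is organized as follows. Section~2 fixes notation and derives the integral formula. In Section~3 we state the main theorem and deduce it, along with its optimality, from the volume estimates of Proposition~3.4. Section~4 contains the applications to Floquet theory. Proposition~3.4 is proved in Section~5, and the asymptotic law for the multipliers in Section~6.

\section{Exterior Products and Admissible Sequences}

We use the setting of~\cite[Sections~2--4]{mpn}. Let $X=C([-1,0])$, and let $U(t,\tau)x_\tau=x_t$ for solutions of~\eqref{dde}, where $x_t(\theta)=x(t+\theta)$. The space $X^{\wedge m}$ consists of the continuous antisymmetric functions on $[-1,0]^m$, with the supremum norm. The functions
$$
(\vph_1\wedge\cdots\wedge\vph_m)(\theta)=\frac{1}{m!}\det(\vph_i(\theta_j))
$$
span a dense subspace. A bounded operator $A$ on $X$ induces a bounded operator $A^{\wedge m}$, which acts by $A$ on each factor. Set
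$$
\begin{array}{l}
T_m=\{\theta\in[-1,0]^m\:|\:\theta_1\le\cdots\le\theta_m\},\qquad
O_m=\{\theta\in T_m\:|\:\theta_1<\cdots<\theta_m\},\\[4pt]
K_m=\{\vph\in X^{\wedge m}\:|\:\vph\ge 0\hbox{ on }T_m\}.
\end{array}
$$
By restriction, we identify $X^{\wedge m}$ with the Banach lattice of continuous functions on $T_m$ which vanish outside $O_m$. Inequalities and absolute values are understood pointwise on $T_m$.

Let $\mu(t)=\exp(\int_0^t\alpha(s)\,ds)$. The substitution $y=\mu(t)x$ takes~\eqref{dde} to
\begin{equation}\label{red}
\dot y(t)=(-1)^{m+1}c(t-1)y(t-1),\qquad
c(s)=(-1)^m\beta(s+1)\frac{\mu(s+1)}{\mu(s)}.
\end{equation}
We write $\WW_c(t,\tau)$ for the $m$-fold exterior product of the solution operator of~\eqref{red}. If $\Sigma(t)$ denotes multiplication by the positive function $\mu(t+\theta_1)\cdots\mu(t+\theta_m)$, then
\begin{equation}\label{conj}
\WW(t,\tau)=\Sigma(t)^{-1}\WW_c(t,\tau)\Sigma(\tau).
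\end{equation}

\head{Definition} A finite or doubly infinite real sequence $(s_n)$ is {\bf admissible} if it is nondecreasing and each of the inequalities
\begin{equation}\label{adm}
s_{n+m-1}\le s_n+1,\qquad s_n+1\le s_{n+m}
\end{equation}
holds whenever its terms are defined. We let $\Omega$ be the set of admissible sequences of length $m$, that is, of $z\in\IR^m$ with $z_1\le\cdots\le z_m\le z_1+1$.
\medskip

For $\vph\in X^{\wedge m}$, and $z\in\Omega$ with $z_1\ge-1$, put
$$
\widehat\vph(z)=\vph(\min\{z_1,0\},\ldots,\min\{z_m,0\}).
$$

\begin{result}{Proposition~2.1}
Let $m\ge 1$, $t\ge 0$, and $\theta\in T_m$, and put $z_j=t+\theta_j$. Then for every $\vph\in X^{\wedge m}$
\begin{equation}\label{series}
[\WW_c(t,0)\vph](\theta)=\sum_{N\ge 0}\int\widehat\vph(s_1,\ldots,s_m)\,c(s_1)\cdots c(s_N)\,ds_1\cdots ds_N.
\end{equation}
In the $N$th term $s_{N+j}=z_j$ for $1\le j\le m$, and the integral is over the set where $s_1\ge-1$ and $(s_1,\ldots,s_{N+m})$ is admissible. The term with $N=0$ is $\widehat\vph(z)$, and only terms with $N\le m(t+2)$ occur.
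\end{result}

\head{Proof} The bound on $N$ follows from the second inequality in~\eqref{adm}. Both sides of~\eqref{series} are thus continuous and linear in $\vph$, so we may assume that $\vph(\theta)=\det(y^i(\theta_j))$ for solutions $y^1,\ldots,y^m$ of~\eqref{red}. Let $D(z)=\det(y^i(z_j))$ for $z\in\Omega$ with $z_1\ge-1$. We claim that
\begin{equation}\label{rec}
D(z)=\widehat\vph(z)+\int c(s)D(s,z_1,\ldots,z_{m-1})\,ds,
\end{equation}
where the integral is over those $s\ge-1$ for which $(s,z_1,\ldots,z_m)$ is admissible. This range is $z_*-1\le s\le z_m-1$, where $z_*=\max\{z_{m-1},0\}$, and $z_*=0$ if $m=1$.

If $z_m\le 0$ the claim is trivial. Otherwise, substitute
$$
y^i(z_m)=y^i(z_*)+(-1)^{m+1}\int_{z_*-1}^{z_m-1}c(s)y^i(s)\,ds
$$
in the last column of the determinant. The first summand contributes $D(z_1,\ldots,z_{m-1},z_*)$. This equals $\widehat\vph(z)$, both being zero if $z_*>0$. In the second summand, moving the last column to the front cancels the sign. This proves~\eqref{rec}. A sequence of more than $m$ terms is admissible exactly when each block of $m+1$ consecutive terms is, so iteration of~\eqref{rec} gives~\eqref{series}.\fp

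The Positivity Theorem of~\cite{mpn} is visible in~\eqref{series}. To go further we separate the two ends of the sequence. For $a,z\in\Omega$ and $N\ge m$ define the convex polytope
$$
\Pi_N(a,z)=\{(s_{m+1},\ldots,s_N)\:|\:(a_1,\ldots,a_m,s_{m+1},\ldots,s_N,z_1,\ldots,z_m)\hbox{ is admissible}\},
$$
and let
$$
F_c(a,z)=\sum_{N\ge m}\int_{\Pi_N(a,z)}c(s_{m+1})\cdots c(s_N)\,ds,\qquad
F(a,z)=\sum_{N\ge m}\vol\Pi_N(a,z).
$$
In either sum the term with $N=m$ is $1$ or $0$, according as $(a,z)$ is admissible or not.

\begin{result}{Corollary~2.2}
If $m\ge 2$ and $t>1$ in Proposition~2.1, then
\begin{equation}\label{ker}
\begin{split}
[\WW_c(t,0)\vph](\theta)={}&\int_{T_m}F_c(a,z)\vph(a)\prod_{j=1}^mc(a_j)\,da\\
&+\int_{T_{m-1}}F_c((-1,a'),z)\vph(a',0)\prod_{j=1}^{m-1}c(a'_j)\,da'.
\end{split}
\end{equation}
\end{result}

\head{Proof} Since $z_1>0$, every nonpositive term of a sequence in~\eqref{series} is a variable of integration. The integrand vanishes if $s_{m-1}>0$. The region $s_m\le 0$ gives the first integral in~\eqref{ker}. In the region $s_{m-1}\le 0\le s_m$, the conditions on the sequence say exactly that $(-1,s_1,\ldots,s_{N+m})$ is admissible, and we obtain the second integral. The two regions overlap in a null set.\fp

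\section{{\boldmath $u_0$}-Positivity for Every {\boldmath $m$}}

Throughout this section $m\ge 2$. The polynomial~\eqref{um} is unchanged by a common translation of its variables, and on $\Omega$ each of its $(m-1)^2$ factors lies in $[0,1]$. We shall also need its reflection
$$
u_m^*(a)=u_m(-a_m,\ldots,-a_1).
$$
Both $u_m$ and $u_m^*$ are positive on $O_m$. Hence the functional
$$
\ell_m(\vph)=\int_{T_m}u_m^*(a)\vph(a)\,da+\int_{T_{m-1}}u_m^*(-1,a')\vph(a',0)\,da'
$$
is positive on $K_m\setminus\{0\}$. Here is our main result.

\begin{result}{Theorem~3.1 (Sharp Positivity Theorem)}
Let $m\ge 2$, $\tau\in\IR$, and $\eta\ge m+1$. Assume that $(-1)^m\beta(t)>0$ for almost every $t\in[\tau,\tau+\eta]$.
\begin{itemize}
\item[(1)] If $\vph\in K_m\setminus\{0\}$, then $\WW(\tau+\eta,\tau)\vph$ is positive at every point of $O_m$.
\end{itemize}
Assume further that~\eqref{usc} holds almost everywhere in this interval, that $\int_\tau^{\tau+\eta}|\alpha(t)|\,dt\le\alpha_*$, and that $\eta\le\eta_*$. Then there are $C_1,C_2>0$, depending only on $m$, $\eta_*$, $\alpha_*$, $\beta_1$, and $\beta_2$, such that for every $\vph\in K_m$
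\begin{itemize}
\item[(2)] $C_1\ell_m(\vph)u_m\le\WW(\tau+\eta,\tau)\vph\le C_2\|\vph\|u_m$; and
\item[(3)] $C_1\ell_m(\vph)u_m\le\WW(\tau+\eta,\tau)\vph\le C_2\ell_m(\vph)u_m$ if $\eta\ge 2m-1$.
\end{itemize}
\end{result}

For $u,v\in K_m$, write $u\sim v$ if each is at most a positive multiple of the other. The next result shows that both thresholds are exact.

\begin{result}{Theorem~3.2}
Let $m\ge 2$, and assume that on each compact interval~\eqref{usc} holds almost everywhere for some $\beta_1$ and $\beta_2$. Let $\tau\in\IR$ and $\eta\ge 0$, and let $u_0\in K_m\setminus\{0\}$ be arbitrary.
\begin{itemize}
\item[(1)] If $\WW(\tau+\eta,\tau)\vph\sim u_0$ for every $\vph\in K_m\setminus\{0\}$, then $\eta\ge m+1$.
\item[(2)] If there are a constant $C$ and a function $\ell:K_m\to[0,\infty)$ such that $\ell(\vph)u_0\le\WW(\tau+\eta,\tau)\vph\le C\ell(\vph)u_0$ for every $\vph\in K_m$, then $\eta\ge 2m-1$.
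\end{itemize}
\end{result}

In~\cite[Section~7]{mpn} the process is called {\boldmath$u_0$}{\bf-positive}, with time $\eta_0$, if $\WW(\tau+\eta,\tau)\vph\sim u_0$ for each $\vph\in K_m\setminus\{0\}$, with constants that are uniform for $(\tau,\eta)$ in compact subsets of $\IR\times[\eta_0,\infty)$. Conjecture~A of that paper concerns this property. Conjecture~B concerns the operator on $C(T_m)$ given by
$$
({\bf A}\vph)(\theta)=\int_{\theta_1}^{\theta_2}\!\!\cdots\int_{\theta_{m-1}}^{\theta_m}
\bigg(\vph(t_1,\ldots,t_{m-1},0)+\int_{-1}^{\theta_1}\vph(t_0,\ldots,t_{m-1})\,dt_0\bigg)dt_{m-1}\cdots dt_1,
$$
which agrees on $X^{\wedge m}$ with $\WW_c(1,0)$ for $c\equiv 1$. As $m+1\le 2m-1$, the following contains both conjectures.

\begin{result}{Corollary~3.3}
With coefficients as in Theorem~3.2, the process $\WW(t,\tau)$ is $u_m$-positive with $\eta_0=m+1$, and with no smaller $\eta_0$. Also, ${\bf A}^k\vph\sim u_m$ for every $k\ge m+1$ and every nonnegative $\vph\in C(T_m)\setminus\{0\}$.
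\end{result}

\head{Proof} The first statement follows from Theorems~3.1(2) and~3.2(1). For the second, $\vph$ dominates some nonzero element of $K_m$, so Theorem~3.1(2) gives the lower bound. The upper bound ${\bf A}^k\vph\le 2^k\|\vph\|u_m$, valid for $k\ge m-1$, is~\cite[Proposition~7.6]{mpn}.\fp

The two theorems depend on the following estimates, which involve no differential equation.

\begin{result}{Proposition~3.4}
Let $m\ge 2$ and $h_*>0$. There are $B_1,B_2>0$ such that the following hold for all $a,z\in\Omega$ for which $h=z_1-a_m$ is at most $h_*$.
\begin{itemize}
\item[(1)] If $h\ge m$, then $F(a,z)\ge B_1u_m^*(a)u_m(z)$.
\item[(2)] If $h>m-1$, then $F(a,z)\le B_2\min\{u_m^*(a),u_m(z)\}$. If in addition $z_m-a_1<m$, then $F(a,z)=0$.
\item[(3)] If $h>2m-2$, then $F(a,z)\le B_2u_m^*(a)u_m(z)$.
\end{itemize}
There is also $B_3>0$, depending only on $m$, with the following property.
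\begin{itemize}
\item[(4)] If $a_j=a_0+j\eps$ and $z_j=a_j+2m-2$, where $a_0\in\IR$ and $0<\eps<1/m$, then $F(\widetilde a,z)\ge B_3\eps^{-1}u_m^*(\widetilde a)u_m(z)>0$ for all $\widetilde a$ in a neighborhood of $a$.
\end{itemize}
\end{result}

We postpone the proof to Section~5, and first derive the theorems.

\head{Proof of Theorem~3.1} We may take $\tau=0$. We may also take $\alpha=0$ on $[-1,0]$, as this does not affect $\WW(\eta,0)$. Apply~\eqref{ker} with $t=\eta$. In both integrals the last coordinate of the first argument of $F_c$ is negative almost everywhere, and so $h>\eta-1\ge m$ almost everywhere.

If $\theta,a\in O_m$, then $F(a,z)>0$ by Proposition~3.4(1). All variables of integration lie in $[-1,\eta-1]$, where $c>0$ almost everywhere, so $F_c(a,z)>0$ as well. The first integral in~\eqref{ker} is therefore positive for $\vph\in K_m\setminus\{0\}$. With~\eqref{conj}, this proves~(1).

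Under the further assumptions, $\mu$ and $c$ have positive upper and lower bounds depending only on $\alpha_*$, $\beta_1$, and $\beta_2$. At most $m(\eta_*+2)$ factors $c$ occur in~\eqref{series}. It therefore suffices to estimate~\eqref{ker} for $c\equiv 1$. Parts~(1) and~(2) of Proposition~3.4 give the two inequalities in~(2). If $\eta\ge 2m-1$ then $h>2m-2$ almost everywhere, and part~(3) of the proposition gives~(3).\fp

\head{Proof of Theorem~3.2} Take $\tau=0$. By Theorem~3.1, no operator $\WW(t',t)$ annihilates a nonzero element of $K_m$. Thus if either hypothesis holds for $\eta$, it holds for every $\eta'>\eta$, with $\WW(\eta',\eta)u_0$ in place of $u_0$. As in the last proof, $\WW(\eta,0)$ lies between two positive multiples of the operator~\eqref{ker} with $c\equiv 1$.

To prove~(1) it is enough to exclude $m<\eta<m+1$. Let $0<2\eps<m+1-\eta$. Choose $\vph\in K_m\setminus\{0\}$ supported in $(-\eps,0)^m$, and $\theta\in O_m$ with $\theta_m<-1+\eps$. For $a$ in the support of $\vph$ we have $z_1-a_m>m-1$ and $z_m-a_1<m$. So $[\WW(\eta,0)\vph](\theta)=0$ by Proposition~3.4(2). But $\psi=\WW(0,-1)\vph$ satisfies $[\WW(\eta,0)\psi](\theta)>0$ by Theorem~3.1(1). The two images cannot both be comparable to $u_0$.

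To prove~(2) it is enough to exclude $2m-2<\eta<2m-1$. Let $C'$ denote various constants independent of $\vph$ and $\theta$. Here $h\ge\eta-1>m-1$, so Proposition~3.4(2) gives
$$
\|\WW(\eta,0)\vph\|\le C'\ell_m(\vph),\qquad\WW(\eta,0)\vph\le C'\|\vph\|u_m
$$
on $K_m$. The first inequality implies $\ell(\vph)\le C'\ell_m(\vph)$. The second, for one fixed $\vph\ne 0$, implies $u_0\le C'u_m$. Hence $\WW(\eta,0)\vph\le C'\ell_m(\vph)u_m$ on $K_m$. Testing this on functions supported in the interior of $T_m$, we find for every $\theta\in T_m$ that
$$
F(a,z)\le C'u_m^*(a)u_m(z)\qquad\hbox{for almost every }a\in T_m.
$$
Now fix $a_0\in(\eta-2m+1,0)$. For small $\eps$, the points in Proposition~3.4(4) satisfy $a_j\in(-1,0)$ and $z_j\in(\eta-1,\eta)$. Letting $\eps\to 0$ gives a contradiction.\fp

\section{Strict Positivity and Floquet Theory}

Suppose that $\alpha$ and $\beta$ have period $\gamma>0$, and let $M=U(\gamma,0)$. The operator $U(t,0)$ is compact for $t\ge 1$, so a power of $M$ is compact. The nonzero eigenvalues of $M$ are the Floquet multipliers. We list them by algebraic multiplicity, with $|\lam_1|\ge|\lam_2|\ge\cdots$, and complete the list by zeros if it is finite. By~\cite[Proposition~2.4]{mpn}, the nonzero spectrum of $M^{\wedge m}$, counted with algebraic multiplicity, consists of the nonzero products
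\begin{equation}\label{prods}
\lam_{j_1}\lam_{j_2}\cdots\lam_{j_m},\qquad j_1<j_2<\cdots<j_m.
\end{equation}

If $|\lam_m|>|\lam_{m+1}|$, write $X=\calh_m\oplus\calf_m$, where $\calh_m$ is the real spectral subspace of $\lam_1,\ldots,\lam_m$ and $\calf_m$ is that of the remaining spectrum. Put $\calf_m=X$ for $m\le 0$. When $\beta$ has the sign $\delta\in\{-1,1\}$, the {\bf lap number} of $\vph\in X\setminus\{0\}$ is its number of sign changes, rounded up to an odd integer if $\delta=1$ and to an even integer if $\delta=-1$.

\begin{result}{Theorem~4.1}
Let $\alpha$ and $\beta$ be $\gamma$-periodic, with $\delta\beta(t)>0$ almost everywhere. Then there are infinitely many Floquet multipliers, and the following hold for every $m\ge 1$ with $(-1)^m=\delta$.
\begin{itemize}
\item[(1)] $\lam_1\cdots\lam_m>0$ and $|\lam_m|>|\lam_{m+1}|$. In particular, $\lam_{m-1}\lam_m>0$ if $m\ge 2$.
\item[(2)] Every nonzero element of $\calh_m$ has at most $m-1$ zeros in $[-1,0]$. Every nonzero element of $\calf_m$ has at least $m$ sign changes.
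\item[(3)] Every nonzero element of $\calh_m\cap\calf_{m-2}$ has lap number $m-1$.
\end{itemize}
\end{result}

With uniform bounds on the coefficients, the gap in~(1) is uniform and has a counterpart for equations which are not periodic. For functions positive on $O_m$, let
$$
\operatorname{dist}(\vph,\psi)=\log\sup_{O_m}\frac{\vph}{\psi}+\log\sup_{O_m}\frac{\psi}{\vph}
$$
denote Hilbert's projective distance.

\begin{result}{Proposition~4.2}
Let $m\ge 2$. Suppose that~\eqref{usc} holds almost everywhere in $\IR$, and that $\int_t^{t+1}|\alpha(s)|\,ds\le\alpha_*$ for all $t$. There are $C,\kappa>0$, depending only on $m$, $\alpha_*$, $\beta_1$, and $\beta_2$, such that
\begin{equation}\label{contr}
\operatorname{dist}(\WW(t,\tau)\vph,\WW(t,\tau)\psi)\le Ce^{-\kappa(t-\tau)}
\end{equation}
whenever $\vph,\psi\in K_m\setminus\{0\}$ and $t-\tau\ge 2m-1$. If the coefficients are also $\gamma$-periodic, then $|\lam_{m+1}|\le e^{-\kappa\gamma}|\lam_m|$.
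\end{result}

\head{Proof of Theorem~4.1} Fix $n$ with $n\gamma\ge m+1$, and let $A=(M^{\wedge m})^n$. The compact operator $M^n$ on $C([-1,0])$ is a norm limit of operators of finite rank, so $A$ is compact. If $\vph\in K_m\setminus\{0\}$, then $A\vph>0$ on $O_m$. For $m\ge 2$ this is Theorem~3.1(1). For $m=1$ it holds because the corresponding solution of~\eqref{red} is nondecreasing for $t\ge 0$ and positive at $t=1$.

We now use the usual Perron--Jentzsch argument. If $\vph\in K_m\setminus\{0\}$ has compact support in $O_m$, then $A\vph\ge\eps\vph$ for some $\eps>0$, so the spectral radius $r$ of $A$ is positive. The Kre\u\i n--Rutman Theorem~\cite{kr} gives $v\in K_m\setminus\{0\}$ and a nonzero positive functional $\nu$ with $Av=rv$ and $\nu A=r\nu$. As $\nu$ is a measure on $O_m$, the last identity shows that $\nu>0$ on $K_m\setminus\{0\}$.

Let $Aw=\lam w$, with $w$ complex and $|\lam|=r$. Then $r|w|\le A|w|$, and equality holds, as one sees by applying $\nu$. Fix $\theta\in O_m$, and multiply $w$ by a scalar of modulus one so that $(Aw)(\theta)\ge 0$. Then $A(|w|-\re w)$ vanishes at $\theta$, and so $w=|w|$. If $w\ne 0$, it follows that $\lam=r$ and $w(\theta)>0$. Thus $r$ is the only eigenvalue of modulus $r$. Its eigenspace is one-dimensional, since no eigenvector vanishes at $\theta$. It is algebraically simple, since $\nu(v)>0$.

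Consequently $M^{\wedge m}$ has just one eigenvalue of maximal modulus, counting multiplicity. It has the eigenvector $v$ and so is positive. Comparison with~\eqref{prods} proves~(1). As $m$ may be arbitrarily large, there are infinitely many multipliers.

The wedge product of a basis of $\calh_m$ is an eigenvector of $M^{\wedge m}$ for $\lam_1\cdots\lam_m$, and so is a nonzero multiple of $v$. It therefore vanishes nowhere in $O_m$, which is the first claim of~(2).

For the second claim, let $E$ be the projection on $\calh_m$ along $\calf_m$. Then $E^{\wedge m}$ is a projection on the span of $v$ which commutes with $A$. On its kernel $r-A$ is invertible, so $\nu$ vanishes there. Suppose that $\vph\in\calf_m\setminus\{0\}$ has $j-1$ sign changes, where $j\le m$. Cutting $[-1,0]$ at $j-1$ suitable zeros of $\vph$, write $\vph=\sum_{i=1}^j\pm\vph_i$, where the $\vph_i\in X$ are nonnegative, nonzero, and supported in consecutive intervals. Let
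$$
w=\vph_1\wedge\cdots\wedge\vph_j\wedge(s\vph_j)\wedge\cdots\wedge(s^{m-j}\vph_j),
$$
where $s$ is the variable in $[-1,0]$. At $\theta\in O_m$ this function vanishes unless $\vph_i(\theta_i)>0$ for $i<j$ and $\vph_j(\theta_i)>0$ for $i\ge j$. In that case, which does occur, it is a positive multiple of the Vandermonde determinant of $\theta_j,\ldots,\theta_m$. Thus $w\in K_m\setminus\{0\}$ and $\nu(w)>0$. But $\vph$ lies in the span of the factors of $w$ and $E\vph=0$, so $E^{\wedge m}w=0$ and $\nu(w)=0$. This contradiction proves~(2).

By~(2), a nonzero element of $\calh_m\cap\calf_{m-2}$ has $m-2$ or $m-1$ sign changes, and~(3) follows.\fp

\head{Proof of Proposition~4.2} By Theorem~3.1(3), each operator $\WW(\tau+2m-1,\tau)$ maps $K_m\setminus\{0\}$ into a set of projective diameter at most $\Delta=2\log(C_2/C_1)$. By the theorem of G.~Birkhoff~\cite{birk}, it contracts the projective distance by the factor $\tanh(\Delta/4)<1$. Positive operators do not increase this distance, and~\eqref{contr} follows.

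In the periodic case take $v$ and $\nu$ as in the last proof, with $\nu(v)=1$. For $\vph\in K_m\setminus\{0\}$ let $\vph_n=(\lam_1\cdots\lam_m)^{-n}(M^{\wedge m})^n\vph$. Since $\nu(\vph_n)=\nu(\vph)$, this number lies between the infimum and the supremum of $\vph_n/v$. So~\eqref{contr}, with $\psi=v$, gives
$$
\|\vph_n-\nu(\vph)v\|=O(e^{-\kappa n\gamma}).
$$
By linearity this holds for every complex $\vph$. Apply it to an eigenvector for the eigenvalue $\lam_1\cdots\lam_{m-1}\lam_{m+1}$.\fp

\section{The Proof of Proposition~3.4}

Fix $m\ge 2$ and $a,z\in\Omega$, and put $d=(m-1)^2$. We begin with the bounds which each end of an admissible sequence imposes on the other terms. Define $p,P,q,Q:\ZZ\to\IR$ by
$$
\begin{array}{lll}
p(i)=a_i&\hbox{for }1\le i\le m,&\quad p(n+m)=p(n)+1,\\[2pt]
P(i)=a_i&\hbox{for }2\le i\le m,&\quad P(n+m-1)=P(n)+1,\\[2pt]
q(i)=z_i&\hbox{for }1\le i\le m-1,&\quad q(n+m-1)=q(n)+1,\\[2pt]
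Q(i)=z_i&\hbox{for }1\le i\le m,&\quad Q(n+m)=Q(n)+1.
\end{array}
$$
All four sequences are nondecreasing, and hence admissible. If an admissible sequence $(s_1,\ldots,s_{N+m})$ begins with $a$ and ends with $z$, then iteration of~\eqref{adm} gives
\begin{equation}\label{env}
\begin{array}{ll}
p(n)\le s_n\le P(n)&\quad\hbox{for }2\le n\le N+m,\\[2pt]
q(n-N)\le s_n\le Q(n-N)&\quad\hbox{for }1\le n\le N+m-1.
\end{array}
\end{equation}
In particular $z_1\ge p(N+1)\ge a_1+\lfloor N/m\rfloor$, and so
\begin{equation}\label{nbound}
N<m(h+2)\qquad\hbox{if }\Pi_N(a,z)\ne\emptyset.
\end{equation}

Let $\rho=P-p$ and $\sigma=Q-q$ be the widths of the intervals in~\eqref{env}. From the definitions,
\begin{equation}\label{steps}
\begin{array}{ll}
\rho(n+m)=P(n+1)-p(n),&\quad\rho(n+m-1)=P(n)-p(n-1),\\[2pt]
\sigma(n+m)=Q(n)-q(n+1),&\quad\sigma(n+m-1)=Q(n-1)-q(n).
\end{array}
\end{equation}
Thus along every arithmetic progression of step $m$ or $m-1$, the function $\rho$ is nondecreasing and the function $\sigma$ is nonincreasing. Since $\rho(n)=0$ for $2\le n\le m$, and $\sigma(n)=0$ for $1\le n\le m-1$, we obtain
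\begin{equation}\label{signs}
\rho(n)\ge 0\quad\hbox{for }n\ge 2,\qquad\sigma(n)\ge 0\quad\hbox{for }n\le m-1.
\end{equation}
Also $\rho(n+m(m-1))=\rho(n)+1$ and $\sigma(n-m(m-1))=\sigma(n)+1$. The first lemma explains where the polynomial $u_m$ comes from.

\begin{result}{Lemma~5.1}
The numbers $\sigma(n)$ with $-d<n\le 0$ are the $d$ factors of $u_m(z)$, and $\sigma(n)\ge 1$ for $n\le-d$. The numbers $\rho(n)$ with $m<n\le m+d$ are the $d$ factors of $u_m^*(a)$, and $\rho(n)\ge 1$ for $n>m+d$.
\end{result}

\head{Proof} Let $1\le i\le m$ and $1\le j\le m-1$, with $i\ne j$. Put
$$
n_{ij}=i-(i-j)m=j-(i-j)(m-1),
$$
so that $\sigma(n_{ij})=z_i-z_j$. If $i>j$, then $n_{ij}$ lies in $(-d,0]$. If $i<j$, then $n_{ij}-m(m-1)$ lies in $(-d,0]$, and there $\sigma$ takes the value $1+z_i-z_j$. These $d$ integers are distinct, as their residues modulo $m$ and $m-1$ determine $i$ and $j$. So they exhaust the integers in $(-d,0]$, and the values found are the factors in~\eqref{um}. If $n\le-d$, then $n+m(m-1)\le m-1$, and $\sigma(n)\ge 1$ by~\eqref{signs}.

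The claims for $\rho$ follow, since $\rho(n)=\sigma(m+1-n)$ for the particular choice $z=(-a_m,\ldots,-a_1)$.\fp

The two intervals in~\eqref{env} may have a much shorter intersection than their widths suggest. This is measured by
$$
R_N(n)=Q(n-N)-p(n),\qquad S_N(n)=P(n)-q(n-N),
$$
which have periods $m$ and $m-1$ in $n$, respectively. Let
$$
\omega_N(n)=\min\{1,\,\rho(n),\,\sigma(n-N)\}.
$$
We call an integer $N>m$ {\bf balanced} if
\begin{equation}\label{bal}
2R_N(n)\ge\omega_N(n),\qquad 2S_N(n)\ge\omega_N(n)
\end{equation}
for $2\le n\le N+m-1$.

\begin{result}{Lemma~5.2}
If $N$ is balanced, then $\Pi_N(a,z)$ is not empty, and
$$
\vol\Pi_N(a,z)\ge\prod_{n=m+1}^N\frac{\omega_N(n)}{(2m-1)(N-m)}.
$$
\end{result}

\head{Proof} Let $L_n=\max\{p(n),q(n-N)\}$ and $H_n=\min\{P(n),Q(n-N)\}$. For $2\le n\le N+m-1$ we have, by~\eqref{signs} and~\eqref{bal},
\begin{equation}\label{width}
H_n-L_n=\min\{\rho(n),\,\sigma(n-N),\,R_N(n),\,S_N(n)\}\ge\tfrac12\omega_N(n)\ge 0.
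\end{equation}
Termwise maxima and minima of admissible sequences are admissible. Hence if $(w_n)_{n\in\ZZ}$ is admissible, so is
$$
s_n=\max\{L_n,\min\{w_n,H_n\}\}.
$$
By~\eqref{width}, $L_n\le s_n\le H_n$ for $2\le n\le N+m-1$. This forces $s_i=a_i$ for $2\le i\le m$, and $s_{N+i}=z_i$ for $1\le i\le m-1$. It also gives $s_{m+1}\ge a_1+1$ and $s_N\le z_m-1$. Therefore $(a_1,s_2,\ldots,s_{N+m-1},z_m)$ is admissible, that is, $(s_{m+1},\ldots,s_N)\in\Pi_N(a,z)$.

Let $\eps_0=1/(2m-1)$, fix $k$ with $m<k\le N$, and take $w_n=L_k+2\eps_0(n-k)$. Then $w_{n+m-1}-w_n=1-\eps_0$ and $w_{n+m}-w_n=1+\eps_0$. So $(w_n)$ remains admissible when the single term $w_k$ is moved through $[L_k,L_k+\eps_0]$. The corresponding points of $\Pi_N(a,z)$ form a segment parallel to the $s_k$-axis, of length
$$
\min\{\eps_0,H_k-L_k\}\ge\eps_0\omega_N(k).
$$
We have one such segment in each of the $N-m$ coordinate directions. By convexity, the polytope contains every average of $N-m$ points chosen one from each segment. These averages form a box with sides at least $\eps_0\omega_N(k)/(N-m)$.\fp

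The next lemma is the heart of the argument.

\begin{result}{Lemma~5.3}
If $h\ge m$, then there is a balanced integer $N\ge m^2$.
\end{result}

\head{Proof} We first show that for $N=m^2$ the first inequality in~\eqref{bal} holds for all $n\in\ZZ$. Write $n=i+rm$ with $1\le i\le m$. As $z_1-a_m\ge m$,
$$
R_N(n)=z_i-a_i-m\ge(z_i-z_1)+(a_m-a_i),
$$
and both terms on the right are nonnegative. If $i+r\le m$, then $\rho(n)=P(i+r)-a_i\le a_m-a_i$. If $i+r>m$, then $\sigma(n-N)=z_i-q(i+r-m)\le z_i-z_1$. In either case $\omega_N(n)\le R_N(n)\le 2R_N(n)$.

For large $N$ the same inequality fails at $n=2$, since $\omega_N(2)=0$ and $R_N(2)\to-\infty$. We may thus fix $N\ge m^2$ such that $2R_N\ge\omega_N$ on $\ZZ$, while for some $n_1\in\ZZ$ the number $R=R_{N+1}(n_1)$ satisfies
\begin{equation}\label{badr}
2R<\rho(n_1),\qquad 2R<\sigma(n_1-N-1).
\end{equation}
Suppose that $N$ is not balanced. Then for some $n_2$ the number $S=S_N(n_2)$ satisfies
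\begin{equation}\label{bads}
2S<\rho(n_2),\qquad 2S<\sigma(n_2-N).
\end{equation}
By the Chinese Remainder Theorem there is an integer $k$ with
$$
k\equiv n_1\ ({\rm mod}\ m),\qquad k\equiv n_2\ ({\rm mod}\ m-1),\qquad 2\le k\le m(m-1)+1\le N.
$$
Periodicity and~\eqref{steps} give
$$
R+S=R_{N+1}(k)+S_N(k)=\rho(k)+\sigma(k+m-1-N).
$$
Both terms on the right are nonnegative by~\eqref{signs}, so each is at most $2\max\{R,S\}$. We now use the monotonicity of $\rho$ and $\sigma$ along progressions.

Suppose that $R\ge S$. If $n_1\le k$, then $\rho(n_1)\le\rho(k)\le 2R$. Otherwise $n_1\ge k+m$, and $\sigma(n_1-N-1)\le\sigma(k+m-1-N)\le 2R$. Either way~\eqref{badr} is contradicted.

Suppose that $S\ge R$. If $n_2\le k$, then $\rho(n_2)\le\rho(k)\le 2S$. Otherwise $n_2\ge k+m-1$, and $\sigma(n_2-N)\le\sigma(k+m-1-N)\le 2S$. Either way~\eqref{bads} is contradicted. Hence $N$ is balanced.\fp

\head{Proof of Proposition~3.4} For~(1), take $N$ from Lemma~5.3. By Lemma~5.2 and~\eqref{nbound}, it is bounded in terms of $m$ and $h_*$. By Lemma~5.1,
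$$
\prod_{n=m+1}^N\omega_N(n)\ge\prod_{n>m}\min\{1,\rho(n)\}\prod_{n\le 0}\min\{1,\sigma(n)\}=u_m^*(a)u_m(z),
$$
and Lemma~5.2 gives~(1).

For~(2) and~(3), consider any $N$ with $\Pi_N(a,z)\ne\emptyset$. By~\eqref{nbound} it is bounded as before. If $h>m-1$, then
$$
P(N+1)\ge z_1>a_m+m-1=P(m+d),
$$
and so $N\ge m+d$. By~\eqref{env} and Lemma~5.1, the first $d$ coordinates of a point of $\Pi_N(a,z)$ lie in a box of volume $u_m^*(a)$, and the last $d$ lie in a box of volume $u_m(z)$. Every coordinate lies in $[a_m,z_1]$. This proves the estimate in~(2). Moreover $z_m\ge p(N+m)\ge p(m^2+1)=a_1+m$, which proves the other claim of~(2). If $h>2m-2$, then in the same way $N\ge m+2d$. The two groups of coordinates are then disjoint, and~(3) follows.

For~(4) take $N=(m-1)(2m-1)=m+2d-1$. Here $Q(n-N)=p(n+m-1)$ and $q(n-N)=P(n+1)-1-\eps$, so that
$$
R_N(n)=\begin{cases}(m-1)\eps,&n\equiv 1\ ({\rm mod}\ m),\\1-\eps,&\hbox{otherwise},\end{cases}\qquad
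S_N(n)=\begin{cases}(m-1)\eps,&n\equiv 1\ ({\rm mod}\ m-1),\\1,&\hbox{otherwise}.\end{cases}
$$
Let $k=m+d=m(m-1)+1$. Then $\rho(k)=a_m-a_1$ and $\sigma(k-N)=z_m-z_1$, and both equal $(m-1)\eps$. If $n\equiv 1$ modulo $m$ or $m-1$, then $n\equiv k$ for the same modulus. Monotonicity then gives $\omega_N(n)\le(m-1)\eps$, using $\rho$ if $n\le k$ and $\sigma$ if $n\ge k$. Thus the finitely many inequalities~\eqref{bal} hold strictly, and $N$ stays balanced when $a$ is slightly perturbed. Finally, by Lemma~5.1, $\omega_N(n)=\rho(n)$ for $m<n\le k$, and $\omega_N(n)=\sigma(n-N)$ for $k\le n\le N$. Therefore
$$
\prod_{n=m+1}^N\omega_N(n)=\frac{u_m^*(a)u_m(z)}{(m-1)\eps}>0.
$$
Both sides are continuous in $a$, so Lemma~5.2 gives~(4).\fp

\section{Asymptotics of the Floquet Multipliers}

We return to $\gamma$-periodic coefficients and the notation of Section~4, but now assume only that $\delta\beta(t)\ge 0$ almost everywhere. The integer $m$ always satisfies $(-1)^m=\delta$, and $\av{f}$ denotes the mean of a $\gamma$-periodic function $f$.

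\begin{result}{Theorem~6.1}
Let $\alpha$ and $\beta$ have an irrational period $\gamma$, with $\delta\beta(t)\ge 0$ almost everywhere. Then
$$
\lim_{k\to\infty}(\pi k)^\gamma|\lam_k|=\exp\bigg(\int_0^\gamma\log|\beta(t)|\,dt\bigg),
$$
where the right-hand side is zero if the integral is $-\infty$.
\end{result}

\head{Remark} The assumption on $\gamma$ cannot be omitted. For $\gamma=1$ the multipliers are those of the equation with the constant coefficients $\av{\alpha}$ and $\av{\beta}$ (see~\cite[Chapter~8]{hale}), and the limit is the arithmetic mean of $|\beta|$.
\medskip

The lower bound in the theorem comes from an inequality which is valid for every period, and which is an equality for constant coefficients. For the leading eigenvalue of a monotone system, inequalities of this kind are due to J.~Clairambault, S.~Gaubert, and B.~Perthame~\cite{cgp}. The convexity behind it is that of J.F.C.~Kingman~\cite{king}.

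\begin{result}{Proposition~6.2}
Let $\alpha$ and $\beta$ have any period $\gamma>0$, with $\delta\beta(t)\ge 0$ almost everywhere and $\log|\beta|$ locally integrable. Let $\zeta_1,\zeta_2,\ldots$ be the roots of
$$
\zeta=-\av{\alpha}-\delta e^{\av{\log|\beta|}}e^{-\zeta},
$$
with multiplicity and in order of decreasing real part. Then for every $m\ge 1$ with $(-1)^m=\delta$
$$
|\lam_1\cdots\lam_m|\ge\exp\bigg(\gamma\sum_{k=1}^m\re\zeta_k\bigg).
$$
\end{result}

We work with equation~\eqref{red}, whose multipliers are $\widetilde\lam_k=e^{\gamma\av{\alpha}}\lam_k$. For any locally integrable $\gamma$-periodic $c\ge 0$, let
$$
\Lambda_m(c)=\frac1\gamma\sum_{k=1}^m\log|\widetilde\lam_k|=\lim_{n\to\infty}\frac{1}{n\gamma}\log\|\WW_c(n\gamma,0)\|,\qquad G=e^{\av{\log c}}.
$$
The second equality follows from~\eqref{prods}. For $c$ as in~\eqref{red} we have $\log G=\av{\alpha}+\av{\log|\beta|}$. The norm of a positive operator on $X^{\wedge m}$ can be computed on $K_m$. Pointwise inequalities in~\eqref{series} for $\vph\in K_m$ therefore yield inequalities for $\Lambda_m$. In particular, $\Lambda_m(c)$ is nondecreasing in $c$, as was shown in~\cite[Proposition~5.3]{mpn}.

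\head{Proof of Proposition~6.2} The assertion is equivalent to $\Lambda_m(c)\ge\Lambda_m(G)$. Let
$$
c_n(s)=\prod_{j=1}^nc(s+j\gamma/n)^{1/n}.
$$
Translation of $c$ does not change $\Lambda_m(c)$. So H\"older's inequality in~\eqref{series} gives $\Lambda_m(c_n)\le\Lambda_m(c)$.

For any periodic $f\in L^1(0,\gamma)$, the averages $n^{-1}\sum_{j=1}^nf(s+j\gamma/n)$ tend to $\av{f}$ in $L^1$. This is clear for continuous $f$, and follows in general by density. Taking $f=\log c$, we see that $c_n\to G$ in measure. Taking $f=c$, we see that $c_n$ is dominated by a sequence which converges in $L^1$. Hence $c_n\to G$ in $L^1$, and by Gronwall's inequality the monodromy operators converge in norm. Isolated eigenvalues of finite multiplicity vary continuously, so $\liminf\Lambda_m(c_n)\ge\Lambda_m(G)$.\fp

Two lemmas are needed for the upper bound.

\begin{result}{Lemma~6.3}
Let $\gamma$ be irrational, and let $g$ be a real trigonometric polynomial of period $\gamma$ with $\av{g}=0$. There is a constant $L$, independent of $m$, such that $\Lambda_m(c)\le\Lambda_m(ce^g)+L$.
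\end{result}

\head{Proof} Since $\gamma$ is irrational, $g(s)=\chi(s+1)-\chi(s)$ for a real trigonometric polynomial $\chi$. Let $L=\max|\chi'|$. For a sequence occurring in~\eqref{series},
$$
\sum_{n=1}^Ng(s_n)=\sum_{n=1}^N\big(\chi(s_n+1)-\chi(s_{n+m})\big)+\sum_{n=1}^N\big(\chi(s_{n+m})-\chi(s_n)\big).
$$
By~\eqref{adm}, $0\le s_{n+m}-(s_n+1)\le s_{n+m}-s_{n+m-1}$. So the first sum on the right is at most $L(t+1)$ in absolute value. The second telescopes, and is at most $2m\max|\chi|$ in absolute value. Therefore
$$
\|\WW_c(t,0)\|\le e^{L(t+1)+2m\max|\chi|}\,\|\WW_{ce^g}(t,0)\|,
$$
and we let $t=n\gamma\to\infty$.\fp

\begin{result}{Lemma~6.4}
Let $c>0$ almost everywhere, and put $c^+(s)=\max\{c(s),c(s+1)\}$. Then as $m\to\infty$
$$
\Lambda_m(c)\le m\log\frac{e\av{c^+}}{\pi m}+O(\log m).
$$
\end{result}

\head{Proof} Write $L^2_t(f)$ for $L^2([-1,0],f(t+\theta)\,d\theta)$, and let $Y_t$ be the Hilbert space $\IR\oplus L^2_t(c)$. A solution of~\eqref{red} determines the vector $(y(t),y_t)\in Y_t$, and satisfies
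$$
y_{t+1}=y(t)-\delta J_ty_t,\qquad(J_tf)(\theta)=\int_{-1}^\theta c(t+s)f(s)\,ds.
$$
This formula, together with its value at $\theta=0$, defines the solution operator $A_t:Y_t\to Y_{t+1}$. Its norm is bounded independently of $t$, and it differs from $0\oplus(-\delta J_t)$ by an operator of rank at most two.

The operator $J_t$ is a product of three operators. The first is multiplication by $c(t+\theta)/c^+(t+\theta)$, a contraction from $L^2_t(c)$ to $L^2_t(c^+)$. The last is the inclusion of $L^2_t(c^+)$ in $L^2_{t+1}(c)$, also a contraction. The middle one is indefinite integration on $L^2_t(c^+)$ with respect to the measure of that space. By a change of variable it is unitarily equivalent to the Volterra operator on $L^2(0,l_t)$, where $l_t=\int_{t-1}^tc^+(s)\,ds$. The singular values of that operator are $l_t/(\pi(k-\frac12))$ for $k\ge 1$. So $A_t$ multiplies $m$-dimensional volumes by at most
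\begin{equation}\label{sv}
C\prod_{k=1}^{m-2}\frac{l_t}{\pi(k-\frac12)},
\end{equation}
with $C$ independent of $t$ and of $m\ge 3$.

Theorem~4.1 applies to~\eqref{red}. Take $m$ solutions starting from a basis of $\calh_m$, and let $D(t)$ be the volume which they span in $Y_t$. This function is positive and continuous for $t\ge 0$, and $D(t+\gamma)=e^{\gamma\Lambda_m(c)}D(t)$. Hence $n^{-1}\log D(n)\to\Lambda_m(c)$. The mean of $l_0,\ldots,l_{n-1}$ tends to $\av{c^+}$, so~\eqref{sv} and the concavity of the logarithm give
$$
\Lambda_m(c)\le\log C+\sum_{k=1}^{m-2}\log\frac{\av{c^+}}{\pi(k-\frac12)}.
$$
Stirling's formula completes the proof.\fp

\head{Proof of Theorem~6.1} Let $\xi_k=\gamma^{-1}\log|\widetilde\lam_k|$. This is a nonincreasing sequence with partial sums $\Lambda_m=\Lambda_m(c)$, and we must show that $\pi ke^{\xi_k}\to G$. We claim that for every $G'>G$
\begin{equation}\label{up}
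\Lambda_m\le m\log\frac{eG'}{\pi m}\qquad\hbox{for all large }m.
\end{equation}
As $\eps\downarrow 0$, the geometric mean of $\max\{c,\eps\}$ decreases to $G$. By monotonicity we may therefore assume, in proving~\eqref{up}, that $c$ is bounded away from zero.

For $B>0$ let $f=\log\min\{c,B\}$, and let $f_n$ be its Fej\'er means. They are uniformly bounded, have mean $\av{f}$, and tend to $f$ almost everywhere. By dominated convergence,
$$
ce^{\av{f}-f_n}\to e^{\av{f}}\max\{1,c/B\}\qquad\hbox{in }L^1(0,\gamma),
$$
and the right-hand side tends to $G$ in $L^1$ as $B\to\infty$. So there is a trigonometric polynomial $g$ of mean zero for which $c_1=ce^g$ satisfies
$$
\av{c_1^+}\le G+2\av{|c_1-G|}<G'.
$$
Lemma~6.3, followed by Lemma~6.4 for $c_1$, proves~\eqref{up}.

If $G=0$, the theorem follows from~\eqref{up}, the inequality $\xi_m\le\Lambda_m/m$, and the monotonicity of $\xi_k$.

Now let $G>0$. Apart from finitely many, the roots of $\zeta=-\delta Ge^{-\zeta}$ are simple and form one conjugate pair with imaginary parts $\pm 2\pi j+O(1)$ for each large integer $j$; see~\cite[Chapter~XI]{di}. Every root satisfies $e^{\re\zeta}=G/|\zeta|$, so the $k$th root has real part $\log(G/(\pi k))+o(1)$. Summing over $k$, and using Proposition~6.2 and~\eqref{up}, we obtain
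$$
\Lambda_m=\Phi(m)+o(m),\qquad\Phi(x)=x\log\frac{eG}{\pi x},\qquad\Phi'(x)=\log\frac{G}{\pi x}.
$$
Fix $0<\eps<1$. For large $k$ choose $m_1<m_2\le k\le m_3<m_4$, all of the required parity, within distance two of $(1-\eps)k$, $k$, $k$, and $(1+\eps)k$, respectively. Since $\xi_k$ is nonincreasing,
$$
\frac{\Lambda_{m_4}-\Lambda_{m_3}}{m_4-m_3}\le\xi_k\le\frac{\Lambda_{m_2}-\Lambda_{m_1}}{m_2-m_1}.
$$
Hence $\Phi'((1+\eps)k)+o(1)\le\xi_k\le\Phi'((1-\eps)k)+o(1)$ as $k\to\infty$. As $\eps$ is arbitrary, $\pi ke^{\xi_k}\to G$.\fp

\end{document}
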